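\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Semiclassical curl-curl states: a short proof]{A short proof of existence and concentration of semiclassical states for the curl-curl problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bieganowski, Konysz and Mederski on cylindrically symmetric solutions of
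$$
\eps^2\,\curl(\curl\U)+V(x)\U=g(\U)
$$
and of the associated singular Schr\"odinger equation. One compactness argument yields both the existence of solutions and their behaviour as $\eps\to0^+$, and one truncation argument yields both boundedness and decay. The proof needs fewer assumptions on $V$. It also shows that the solutions decay exponentially and form a single peak at a minimum point of $V$ on the symmetry axis.
\end{abstract}

\maketitle

\section{Introduction}

Consider the {\em Maxwell equations} without sources,
$$
\curl\mathcal H=\partial_t\mathcal D,\qquad \curl\mathcal E=-\partial_t\mathcal B,\qquad \dv\mathcal D=\dv\mathcal B=0,
$$
in a medium where $\mathcal B=\mu\mathcal H$ and $\mathcal D=\big(\epsilon(x)+\chi(\langle|\mathcal E|^2\rangle)\big)\mathcal E$. Here $\mu>0$ is a constant and $\langle\cdot\rangle$ is the time average. The amplitude of a field $\mathcal E=\U(x)\cos(\omega t)$ then satisfies
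$$
\mu^{-1}\curl(\curl\U)+V(x)\U=g(\U),\qquad V=-\omega^2\epsilon,\quad g(\U)=\omega^2\chi\big(\tfrac12|\U|^2\big)\U .
$$
Large permeability means that $\eps:=\mu^{-1/2}$ is small. A dilation of the space variable gives the {\em curl-curl problem}
\begin{equation}\label{eq:curl}
\curl(\curl\U)+V_\eps(x)\U=g(\U)\quad\hbox{in }\R^3,\qquad V_\eps(x):=V(\eps x).
\end{equation}
A well-known way around the infinite dimensional kernel of the curl is to restrict attention to the fields
\begin{equation}\label{eq:ansatz}
\U(x)=u(r,x_3)\,\e(x),\qquad \e(x):=\frac1r(-x_2,x_1,0),\quad r:=\sqrt{x_1^2+x_2^2},
\end{equation}
see \cite{ABDF,BDPR,GMS,HR} and the survey \cite{MS}. If $g(\alpha w)=f(\alpha)w$ for $\alpha\in\R$ and $|w|=1$, then \eqref{eq:curl} becomes the case $N=3$, $K=2$ of
\begin{equation}\label{eq:sing}
-\Delta u+\frac{u}{|y|^2}+V_\eps(x)u=f(u),\qquad x=(y,z)\in\R^K\times\R^{N-K}.
\end{equation}

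Throughout the paper $N>K\ge2$, $2^*:=\frac{2N}{N-2}$, and $V:\R^N\to\R$ is continuous and invariant under $\cG:=\mathcal O(K)\times I_{N-K}$. Our standing assumptions are the following.
\begin{enumerate}
\item[(V1)] $0<V_0:=\inf V\le V(0)<V_\infty\le\liminf_{|x|\to\infty}V(x)$ for some $V_\infty\in\R$.
\item[(F1)] $f\in\cC(\R)$ and $|f(s)|\le C(1+|s|^{p-1})$ for some $C>0$ and $p\in(2,2^*)$.
\item[(F2)] $f(s)/s\to0$ as $s\to0$.
\item[(F3)] The primitive $F(s):=\int_0^sf(\tau)\,d\tau$ satisfies $F(s)/s^2\to\infty$ as $|s|\to\infty$.
\item[(F4)] $f(s)/|s|$ is nondecreasing on each of the half-lines $s<0$ and $s>0$.
\end{enumerate}
Note that $V$ may be unbounded. Put
$$
Y:=\{u\in H^1(\R^N): u/|y|\in L^2(\R^N)\},\qquad X_\eps:=\{u\in Y: V_\eps u^2\in L^1(\R^N)\},
$$
and let $Y^\cG$, $X_\eps^\cG$ be the subspaces of $\cG$-invariant functions. By weak solutions of \eqref{eq:sing} we mean critical points in $X_\eps$ of
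$$
\cJ_\eps(u):=\frac12\int_{\R^N}|\nabla u|^2+\frac{u^2}{|y|^2}+V_\eps(x)u^2\,dx-\int_{\R^N}F(u)\,dx .
$$
The Nehari manifold and its level are
$$
\cN_\eps:=\{u\in X_\eps^\cG\setminus\{0\}:\cJ_\eps'(u)(u)=0\},\qquad c_\eps:=\inf_{\cN_\eps}\cJ_\eps,
$$
and a {\em ground state} is a weak solution $u\in\cN_\eps$ with $\cJ_\eps(u)=c_\eps$. For the {\em limiting problem}
\begin{equation}\label{eq:lim}
-\Delta u+\frac{u}{|y|^2}+ku=f(u),
\end{equation}
with a constant $k\ge V_0$, we write $\Phi_k:Y\to\R$, $\cM_k$ and $m_k$ in place of $\cJ_\eps$, $\cN_\eps$ and $c_\eps$. By (V1), the minimum
$$
V_*:=\min_{z\in\R^{N-K}}V(0,z)
$$
is attained, and $V_0\le V_*<V_\infty$.

For the Schr\"odinger equation without the singular term, semiclassical states under (V1) were found by Rabinowitz \cite{Rab}, and Wang \cite{Wang} proved that they concentrate at minima of $V$. Equation \eqref{eq:sing} with $V\equiv0$ was studied in \cite{BBR,GMS}. Existence, decay and asymptotic behaviour of semiclassical states for \eqref{eq:curl} and \eqref{eq:sing} are due to Bieganowski, Konysz and Mederski \cite[Theorems 1.1--1.3]{BKM}. Our purpose is to give a simpler proof of their three theorems, which we obtain in the following sharper form.

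\begin{Th}\label{thm:1}
Assume (V1) and (F1)--(F4). There is $\eps_0>0$ such that \eqref{eq:sing} has a ground state $u_\eps$ for each $\eps\in(0,\eps_0)$. It does not change sign, and it can be chosen nonnegative if $f$ is odd. Moreover
$$
e^{\lambda|x|}u_\eps\in L^\infty(\R^N)\quad\hbox{for every }\lambda\in(0,\sqrt{V_0}).
$$
In particular $u_\eps\in L^\infty(\R^N)$, and $|x|^\nu u_\eps(x)\to0$ as $|x|\to\infty$ for every $\nu\in\R$.
\end{Th}

\begin{Th}\label{thm:2}
Assume (V1) and (F1)--(F4). Let $\eps_n\to0^+$ and let $u_{\eps_n}$ be ground states of \eqref{eq:sing} with $\eps=\eps_n$. Along a subsequence there are $z_n,z_*\in\R^{N-K}$ and a ground state $U$ of \eqref{eq:lim} with $k=V_*$ such that $\eps_nz_n\to z_*$, $V(0,z_*)=V_*$ and
$$
u_{\eps_n}-U(\cdot-(0,z_n))\to0\quad\hbox{in }Y\hbox{ and in }L^p(\R^N).
$$
\end{Th}

A field $\U\in H^1(\R^3;\R^3)$ is a weak solution of \eqref{eq:curl} if
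\begin{equation}\label{eq:weakcurl}
\int_{\R^3}(\curl\U)\cdot(\curl\Psi)+\big(V_\eps\U-g(\U)\big)\cdot\Psi\,dx=0\quad\hbox{for all }\Psi\in\cC_0^\infty(\R^3;\R^3).
\end{equation}

\begin{Th}\label{thm:3}
Let $N=3$, $K=2$, assume (V1), (F1)--(F4), and let $g(\alpha w)=f(\alpha)w$ for $\alpha\in\R$, $|w|=1$. For $\eps\in(0,\eps_0)$ the field $\U_\eps:=u_\eps\e$ is a nontrivial weak solution of \eqref{eq:curl}, and $e^{\lambda|x|}\U_\eps\in L^\infty(\R^3;\R^3)$ for $0<\lambda<\sqrt{V_0}$. Every sequence $\eps_n\to0^+$ has a subsequence along which
$$
\U_{\eps_n}-\U(\cdot-(0,z_n))\to0\quad\hbox{in }H^1(\R^3;\R^3),
$$
where $\eps_nz_n\to z_*\in\R$ and $\U$ is a nontrivial weak solution of \eqref{eq:curl} with $V_\eps\equiv V(0,z_*)=V_*$.
\end{Th}

These statements contain those of \cite{BKM}. There the decay is obtained for odd $f$ and $\nu<\frac12\big(N-2+\sqrt{(N-2)^2+4}\big)$. For the asymptotic behaviour it is assumed in addition that $f$ is odd, that $V$ is H\"older continuous at $0$, and that $V(x)\to V_\infty$ as $|x|\to\infty$, so that $X_1=Y$ with equivalent norms. The conclusion is an alternative: either (a) one peak escapes to infinity, or (b) there are $\ell$ peaks located at points of the axis, with $1\le\ell\le m_{V_\infty}/m_{V_0}$. Theorems \ref{thm:2} and \ref{thm:3} give (b) with $\ell=1$, and the bound on $\ell$ holds because $0<m_{V_0}\le m_{V_\infty}$, see Section \ref{sec:setting}.

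The proof in \cite{BKM}, the only earlier one we know of, treats existence and asymptotics separately. Existence goes through the continuity of Nehari levels with respect to the potential, the solvability of \eqref{eq:lim}, and a comparison with the problem at infinity. The asymptotic analysis rests on a profile decomposition, and the decay on a theorem of Egnell \cite{Egnell} followed by a comparison argument. We need none of these steps. They are replaced by three observations.
\begin{itemize}
\item One can let $\eps\to0$ {\em before} solving the equation. Almost critical points at the level $c_\eps$ converge after translation, since Fatou's lemma shows that one nonzero weak limit uses up all the energy $m_{V_*}$ (Theorem \ref{thm:comp}). This gives existence and concentration together.
\item Two pointwise inequalities for $f$ (Lemma \ref{lem:f}) give the boundedness and the strong convergence of such points, with no splitting of sequences.
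\item Truncating a solution at multiples of $e^{-\lambda|x|}$, rather than at constants, gives boundedness and decay together (Theorem \ref{thm:decay}). The singular term has a good sign and is dropped.
\end{itemize}
Beyond basic properties of Sobolev spaces, the only result we use without proof is the mountain pass theorem, stated in Section \ref{sec:ex}.

Several of the devices below are known. The comparison of $c_\eps$ with the level at the bottom of the well goes back to \cite{Rab,Wang}. For the treatment of the Nehari manifold with a merely continuous $f$ see Szulkin and Weth \cite{SW}. Inequality \eqref{eq:ray} and the diagonal choice of a Cerami sequence are as in Tang \cite{Tang}. Bounding $u$ by evaluating the functional at a normalized multiple of $u$ is an idea from \cite{Jean,SW}. Step 1 of the proof of Theorem \ref{thm:comp} is the argument of Lions \cite{L82,L84}, and Step 4 uses Fatou's lemma in the manner of Brezis and Lieb \cite{BL}. The iteration in Theorem \ref{thm:decay} is that of De Giorgi and Stampacchia, see \cite{Stam}.

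\section{Functional setting}\label{sec:setting}

Integrals with no domain indicated are taken over $\R^N$, and $|\cdot|_q$ is the $L^q$-norm. We equip $Y$ and $X_\eps$ with the Hilbert norms
$$
\|u\|^2:=\int|\nabla u|^2+\frac{u^2}{|y|^2}+V_0u^2\,dx,\qquad \|u\|_\eps^2:=\|u\|^2+\int(V_\eps-V_0)u^2\,dx .
$$
Then $X_\eps\subset Y\subset H^1(\R^N)\subset L^q(\R^N)$ for $2\le q\le2^*$, with embedding constants independent of $\eps$. Translations in $z$ are isometries of $Y$ and of $Y^\cG$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\zeta_R(x):=\zeta(|x|/R)$. In each of the spaces $Y$ and $X_\eps$ we have $\zeta_Ru\to u$ as $R\to\infty$, so compactly supported functions are dense.

By (F1) and (F2), for each $\delta>0$ there is $C_\delta>0$ with
\begin{equation}\label{eq:growth}
|f(s)|\le\delta|s|+C_\delta|s|^{p-1},
\end{equation}
and hence $\cJ_\eps\in\cC^1(X_\eps)$. The group $\cG$ acts on $X_\eps$ by linear isometries preserving $\cJ_\eps$, so the gradient of $\cJ_\eps$ at $u\in X_\eps^\cG$ belongs to $X_\eps^\cG$ (cf. \cite{Palais}). Thus $\cJ_\eps'(u)$ has the same norm on $X_\eps^\cG$ as on $X_\eps$. We set
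$$
\sigma_\eps(u):=(1+\|u\|_\eps)\|\cJ_\eps'(u)\|_{X_\eps^*},\qquad H(s):=\tfrac12f(s)s-F(s),\qquad P(s):=s^2+|s|^{2^*}.
$$

\begin{Lem}\label{lem:f}
The functions $F$ and $H$ are nonnegative. For each $\delta>0$ there are $D_\delta>0$ and $T_\delta\ge1$ such that, for all $s\in\R$,
\begin{align}
\tfrac{t^2}{2}f(s)s-F(ts)&\le H(s)&&\hbox{for }t\ge0,\label{eq:f1}\\
f(s)s&\le\delta P(s)+D_\delta H(s),\label{eq:f2}\\
F(s)&\le\delta P(s)+\delta t^{-2}F(ts)&&\hbox{for }t\ge T_\delta.\label{eq:f3}
\end{align}
\end{Lem}

\begin{proof}
We may assume that $s\ne0$. By (F2) and (F4), the function $t\mapsto f(ts)/(ts)$ is nonnegative and nondecreasing on $(0,\infty)$. In particular $F\ge0$. The left side of \eqref{eq:f1} has $t$-derivative $ts^2\big(\frac{f(s)}{s}-\frac{f(ts)}{ts}\big)$, so it is largest at $t=1$. This proves \eqref{eq:f1}, and $t=0$ gives $H\ge0$.

By (F1) and (F2), $S:=\{s\ne0:f(s)s\ge\delta P(s)\}$ is a compact subset of $\R\setminus\{0\}$. Outside $S$ we have $2F(s)\le f(s)s\le\delta P(s)$, so \eqref{eq:f2} and \eqref{eq:f3} hold there. If $s\in S$, then $H(s)>0$, because the left side of \eqref{eq:f1} equals $\frac{t^2}2(f(s)s+o(1))$ as $t\to0$. Hence \eqref{eq:f2} holds on $S$ for large $D_\delta$. By (F3), $t^{-2}F(ts)\to\infty$ as $t\to\infty$ uniformly on $S$, which gives \eqref{eq:f3}.
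\end{proof}

Integrating \eqref{eq:f1} we get, for $u\in X_\eps$ and $t\ge0$,
\begin{equation}\label{eq:ray}
\cJ_\eps(tu)\le\frac{t^2}{2}\cJ_\eps'(u)(u)+\int H(u)\,dx,\qquad\hbox{where }\int H(u)\,dx=\cJ_\eps(u)-\frac12\cJ_\eps'(u)(u).
\end{equation}
In particular $\cJ_\eps(u)=\max_{t\ge0}\cJ_\eps(tu)$ for $u\in\cN_\eps$. By \eqref{eq:growth} we have $\cJ_\eps(u)\ge\frac14\|u\|_\eps^2-C\|u\|_\eps^p$, so there are $\rho,a>0$, independent of $\eps$, such that
\begin{equation}\label{eq:geom}
\cJ_\eps(u)\ge0\ \hbox{ if }\|u\|_\eps\le\rho,\qquad \cJ_\eps(u)\ge2a\ \hbox{ if }\|u\|_\eps=\rho .
\end{equation}
Let $u\in X_\eps^\cG\setminus\{0\}$. By (F3) and Fatou's lemma, $\cJ_\eps(Tu)<0$ for large $T$. Whenever $T>0$ and $\cJ_\eps(Tu)<0$, the maximum of $\cJ_\eps(tu)$ over $[0,T]$ is attained at an interior point $t$, and then $tu\in\cN_\eps$. Therefore
\begin{equation}\label{eq:level}
2a\le c_\eps\le\max_{0\le t\le T}\cJ_\eps(tu)\qquad\hbox{if }u\in X_\eps^\cG,\ T>0\hbox{ and }\cJ_\eps(Tu)<0 .
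\end{equation}
Of (V1) we have used only $V\ge V_0$, so all this applies to $\Phi_k$ as well. In particular $m_k=\inf_{u\in Y^\cG\setminus\{0\}}\max_{t\ge0}\Phi_k(tu)$ is positive and nondecreasing in $k\geq V_0$. From now on we abbreviate $\Phi:=\Phi_{V_*}$, $\cM:=\cM_{V_*}$ and $m:=m_{V_*}$.

\section{Estimates of Nehari manifold levels and of norms}

\begin{Lem}\label{lem:level}
We have $\limsup_{\eps\to0^+}c_\eps\le m$.
\end{Lem}

\begin{proof}
Let $w\in\cM$, $\delta>0$, and take $T>0$ with $\Phi(Tw)<0$. For large $R$ the function $v:=\zeta_Rw$ satisfies $\Phi(Tv)<0$ and $\max_{0\le t\le T}\Phi(tv)\le\Phi(w)+\delta$. Choose $\bar z$ with $V(0,\bar z)=V_*$ and put $v_\eps:=v(\cdot-(0,\bar z/\eps))\in X_\eps^\cG$. Since $v$ has compact support,
$$
\cJ_\eps(tv_\eps)=\Phi(tv)+\frac{t^2}{2}\int\big(V(\eps x+(0,\bar z))-V_*\big)v^2\,dx\to\Phi(tv)\quad\hbox{as }\eps\to0^+,
$$
uniformly in $t\in[0,T]$. By \eqref{eq:level}, $\limsup_{\eps\to0^+}c_\eps\le\Phi(w)+\delta$, and $w$, $\delta$ were arbitrary.
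\end{proof}

\begin{Lem}\label{lem:bound}
Let $u\in X_\eps$ satisfy $0\le\cJ_\eps(u)\le M$ and $|\cJ_\eps'(u)(u)|\le1$. Then $\|u\|_\eps\le C(M)$, where $C(M)$ does not depend on $u$ or $\eps$.
\end{Lem}

\begin{proof}
Put $R:=\sqrt{2M+4}$ and write $u=tv$ with $t\ge0$ and $\|v\|_\eps=R$. The Sobolev inequality gives $\int P(v)\,dx\le C_R$, and $\cJ_\eps(u)\ge0$ means that $\int F(tv)\,dx\le t^2R^2/2$. Let $\delta:=(C_R+R^2/2)^{-1}$ and suppose that $t\ge T_\delta$. Then $\int F(v)\,dx\le1$ by \eqref{eq:f3}. Using \eqref{eq:ray} and $t\ge1$ we obtain
$$
M+1=\frac{R^2}{2}-1\le\cJ_\eps(v)\le\cJ_\eps(u)+\frac{t^{-2}-1}{2}\cJ_\eps'(u)(u)\le M+\frac12,
$$
which is absurd. Hence $\|u\|_\eps\le RT_\delta$.
\end{proof}

\section{Convergence to the limiting problem}

The next theorem is the core of the paper. It does not presuppose that \eqref{eq:sing} or \eqref{eq:lim} has a nontrivial solution.

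\begin{Th}\label{thm:comp}
Let $\eps_n\to0^+$ and let $u_n\in X_{\eps_n}^\cG$ satisfy
\begin{equation}\label{eq:almost}
a\le\cJ_{\eps_n}(u_n)\le c_{\eps_n}+o(1),\qquad\sigma_{\eps_n}(u_n)\to0 .
\end{equation}
Along a subsequence there are $z_n,z_*\in\R^{N-K}$ and a ground state $U$ of \eqref{eq:lim} with $k=V_*$ such that $\eps_nz_n\to z_*$, $V(0,z_*)=V_*$ and $u_n(\cdot+(0,z_n))\to U$ in $Y$.
\end{Th}

\begin{proof}
We pass to subsequences without relabelling. By Lemmas \ref{lem:level} and \ref{lem:bound}, the norms $\|u_n\|_{\eps_n}$ are bounded, and by the identity in \eqref{eq:ray},
\begin{equation}\label{eq:H}
a+o(1)\le\int H(u_n)\,dx\le m+o(1).
\end{equation}

{\em Step 1. A nonzero weak limit.} Since $2H(s)\le f(s)s$, it follows from \eqref{eq:H} and \eqref{eq:growth} that $\liminf_n|u_n|_p>0$. Tile $\R^N$ by unit cubes $Q$. The Sobolev inequality on each cube gives
$$
|u_n|_p^p\le\sup_Q\|u_n\|_{L^p(Q)}^{p-2}\sum_Q\|u_n\|_{L^p(Q)}^2\le C\|u_n\|^2\sup_Q\|u_n\|_{L^p(Q)}^{p-2}.
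$$
So there are $\beta>0$ and points $(y_n,z_n)$ such that $\int_{B((y_n,z_n),\sqrt N)}|u_n|^p\,dx\ge\beta$. The same bound holds on every image of this ball under $\cG$. If $|y_n|\to\infty$, then, as $K\ge2$, arbitrarily many of these images are pairwise disjoint, contrary to the boundedness of $|u_n|_p$. Thus $(y_n)$ is bounded. By the Rellich theorem,
$$
v_n:=u_n(\cdot+(0,z_n))\to U\quad\hbox{weakly in }Y^\cG,\hbox{ in }L^p_{\rm loc}(\R^N)\hbox{ and a.e.,}\qquad\hbox{with }U\ne0 .
$$

{\em Step 2. An inequality for $U$.} Put $W_n(x):=V(\eps_nx+(0,\eps_nz_n))$. Either $\eps_nz_n\to z_*$ for some $z_*$, and we set $k:=V(0,z_*)\ge V_*$, or $|\eps_nz_n|\to\infty$, and we set $k:=V_\infty>V_*$. In both cases $\liminf_nW_n(x)\ge k$ for every $x$. For fixed $R$, the functions $(\zeta_Rv_n)(\cdot-(0,z_n))$ have bounded norms in $X_{\eps_n}$. Applying $\cJ_{\eps_n}'(u_n)$ to them we get
$$
\int\zeta_R\Big(|\nabla v_n|^2+\frac{v_n^2}{|y|^2}+W_nv_n^2\Big)dx=\int\zeta_Rf(v_n)v_n\,dx-\int v_n\nabla v_n\cdot\nabla\zeta_R\,dx+o(1).
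$$
The last integral is $O(1/R)$ uniformly in $n$. Let $n\to\infty$, using weak lower semicontinuity and Fatou's lemma on the left and the convergence in $L^p_{\rm loc}$ on the right. Then let $R\to\infty$. We obtain $\Phi_k'(U)(U)\le0$, that is,
\begin{equation}\label{eq:sub}
\Phi'(U)(U)\le-(k-V_*)|U|_2^2\le0 .
\end{equation}

{\em Step 3. The limit carries all the energy.} Choose $t>0$ with $tU\in\cM$. By \eqref{eq:ray} for $\Phi$, \eqref{eq:sub}, Fatou's lemma and \eqref{eq:H},
$$
m\le\Phi(tU)\le\frac{t^2}{2}\Phi'(U)(U)+\int H(U)\,dx\le\int H(U)\,dx\le\liminf_{n\to\infty}\int H(v_n)\,dx\le m .
$$
So equality holds throughout. In view of \eqref{eq:sub} and \eqref{eq:H}, this means that
\begin{equation}\label{eq:equal}
\Phi'(U)(U)=0,\qquad k=V_*,\qquad\int H(v_n)\,dx\to\int H(U)\,dx=\Phi(U)=m .
\end{equation}
As $V_\infty>V_*$, we are in the case $\eps_nz_n\to z_*$, and $V(0,z_*)=V_*$. Hence $W_n\to V_*$ locally uniformly, and for compactly supported $\varphi\in Y$,
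$$
\Phi'(U)(\varphi)=\lim_{n\to\infty}\cJ_{\eps_n}'(u_n)\big(\varphi(\cdot-(0,z_n))\big)=0 .
$$
By density $\Phi'(U)=0$, so $U$ is a ground state.

{\em Step 4. Strong convergence.} By \eqref{eq:f2}, Fatou's lemma applies to $\delta P(v_n)+D_\delta H(v_n)-f(v_n)v_n$. The terms containing $H$ cancel by \eqref{eq:equal}, and we are left with
$$
\limsup_{n\to\infty}\int f(v_n)v_n\,dx\le\int f(U)U\,dx+\delta\sup_n\int P(v_n)\,dx .
$$
The supremum is finite and $\delta>0$ is arbitrary, so the last term can be omitted. Now $\cJ_{\eps_n}'(u_n)(u_n)\to0$, Fatou's lemma for $(W_n-V_0)v_n^2\ge0$, and $\Phi'(U)(U)=0$ give
$$
\limsup_{n\to\infty}\|v_n\|^2=\limsup_{n\to\infty}\int f(v_n)v_n-(W_n-V_0)v_n^2\,dx\le\int f(U)U-(V_*-V_0)U^2\,dx=\|U\|^2 .
$$
Together with the weak convergence this shows that $v_n\to U$ in $Y$.
\end{proof}

\section{Existence of semiclassical states}\label{sec:ex}

We use the mountain pass theorem without a compactness condition, in the version that provides a Cerami sequence, see \cite[Chapter IV]{Ek} or \cite{Stuart}.

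\begin{Th}\label{thm:mp}
Let $E$ be a real Banach space, $J\in\cC^1(E)$, $J(0)=0$, and suppose that $J(e)\le0<\inf_{\|u\|_E=\rho}J(u)$ for some $e\in E$ and $0<\rho<\|e\|_E$. Let $d:=\inf_\gamma\max_{[0,1]}J\circ\gamma$, where $\gamma$ runs over the continuous paths from $0$ to $e$. Then there is $(u_j)\subset E$ with $J(u_j)\to d$ and $(1+\|u_j\|_E)\|J'(u_j)\|_{E^*}\to0$.
\end{Th}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $\eps>0$. Given $j\ge1$, take $w\in\cN_\eps$ with $\cJ_\eps(w)<c_\eps+1/j$. By \eqref{eq:geom}, Theorem \ref{thm:mp} applies in $X_\eps^\cG$ with $e=Tw$ for large $T$, and the segment from $0$ to $e$ shows that $2a\le d\le\cJ_\eps(w)$. So there is $u_{\eps,j}\in X_\eps^\cG$ with
$$
a\le\cJ_\eps(u_{\eps,j})\le c_\eps+1/j,\qquad\sigma_\eps(u_{\eps,j})\le1/j .
$$
By Lemma \ref{lem:bound}, along a subsequence $u_{\eps,j}\to u_\eps$ as $j\to\infty$, weakly in $X_\eps^\cG$, in $L^p_{\rm loc}(\R^N)$ and a.e. Testing with compactly supported functions gives $\cJ_\eps'(u_\eps)=0$, and Fatou's lemma gives $\cJ_\eps(u_\eps)=\int H(u_\eps)\,dx\le c_\eps$. Thus $u_\eps$ is a ground state unless $u_\eps=0$.

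Suppose that $u_{\eps_n}=0$ for some sequence $\eps_n\to0^+$. Then we can choose $j_n\ge n$ such that $w_n:=u_{\eps_n,j_n}$ satisfies
$$
\int_{B(0,n/\eps_n)}|w_n|^p\,dx\le1/n .
$$
Theorem \ref{thm:comp} applies to $(w_n)$. Along a subsequence, $w_n(\cdot+(0,z_n))\to U\ne0$ in $Y$ and $(\eps_nz_n)$ is bounded. For every $R>0$ we then have $B((0,z_n),R)\subset B(0,n/\eps_n)$ for large $n$, so $U=0$ on $B(0,R)$. This contradiction shows that $u_\eps\ne0$ for all small $\eps$.

If $u_\eps^+:=\max\{u_\eps,0\}$ and $u_\eps^-:=\min\{u_\eps,0\}$ were both nonzero, both would lie in $\cN_\eps$, and $c_\eps=\cJ_\eps(u_\eps^+)+\cJ_\eps(u_\eps^-)\ge2c_\eps$. This is impossible since $c_\eps>0$. If $f$ is odd, then $-u_\eps$ is also a ground state, so we may take $u_\eps\ge0$. The pointwise bound is given by Theorem \ref{thm:decay} below.
\end{proof}

\section{Asymptotic analysis}

We first treat the behaviour as $|x|\to\infty$. No symmetry or sign condition on the solution is needed here.

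\begin{Th}\label{thm:decay}
Let $\eps>0$ and $0<\lambda<\sqrt{V_0}$. Every weak solution $u\in X_\eps$ of \eqref{eq:sing} satisfies $e^{\lambda|x|}u\in L^\infty(\R^N)$.
\end{Th}

\begin{proof}
The function $\psi(x):=e^{-\lambda|x|}$ belongs to $H^2(\R^N)$, and $-\Delta\psi+\lambda^2\psi=\lambda(N-1)\psi/|x|\ge0$. For $M>0$ put
$$
w_M:=(u-M\psi)^+,\qquad A(M):=\int_{\{u>M\psi\}}u^p\,dx .
$$
By dominated convergence, $A(M)\to0$ as $M\to\infty$. Since $w_M\in H^1(\R^N)$ and $0\le w_M\le u^+$, we have $w_M\in X_\eps$ and $uw_M\ge0$. We use in turn the inequality for $\psi$, the equation tested with $w_M$, and \eqref{eq:growth} with $\delta=V_0-\lambda^2$:
$$
\int|\nabla w_M|^2+\lambda^2w_M^2\,dx\le\int\nabla u\cdot\nabla w_M+\lambda^2uw_M\,dx\le\int\big(f(u)-(V_0-\lambda^2)u\big)w_M\,dx\le C_\delta A(M).
$$
If $L>M$, then $w_M\ge(1-M/L)u$ on the set $\{u>L\psi\}$. Hence, by the Sobolev inequality,
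\begin{equation}\label{eq:iter}
(1-M/L)^pA(L)\le|w_M|_p^p\le CA(M)^{p/2},
\end{equation}
where $C$ is independent of $M$ and $L$. Let $q:=2^{-2p/(p-2)}<1$ and fix $M$ so large that $4^pCA(M)^{(p-2)/2}\le q$. Put $M_j:=(2-2^{-j})M$ and $A_j:=A(M_j)$ for $j\ge0$, so that $1-M_j/M_{j+1}\ge2^{-j-2}$. If $A_j\le q^jA_0$, then \eqref{eq:iter} and $2^pq^{p/2}=q$ yield
$$
A_{j+1}\le2^{p(j+2)}C(q^jA_0)^{p/2}=4^pCA_0^{(p-2)/2}\,q^jA_0\le q^{j+1}A_0 .
$$
By induction $A(2M)\le A_j\le q^jA_0\to0$, and so $u\le2M\psi$ a.e. The same argument applies to $-u$, which solves \eqref{eq:sing} with the nonlinearity $-f(-s)$, because only \eqref{eq:growth} was used.
\end{proof}

The passage to vector fields is known, see \cite[Theorem 2.1]{GMS} for $V\equiv0$. The implication we need has a short direct proof.

\begin{Lem}\label{lem:curl}
Let $N=3$, $K=2$, and let $g$ be as in Theorem \ref{thm:3}. The map $u\mapsto\U:=u\e$ is linear and continuous from $Y^\cG$ to $H^1(\R^3;\R^3)$. It sends invariant weak solutions of \eqref{eq:sing} to weak solutions of \eqref{eq:curl}, and the same holds with a constant $k\geq V_0$ in place of $V_\eps$.
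\end{Lem}

\begin{proof}
Off the axis $Z:=\{r=0\}$ the field $\e$ is smooth, and for $u\in Y^\cG$,
$$
|\e|=1,\quad|\nabla\e|=\frac1r,\quad\dv\e=0,\quad\Delta\e=-\frac{\e}{r^2},\quad\nabla u\cdot\e=0,\quad(\nabla u\cdot\nabla)\e=0 .
$$
By the Leibniz rule, in $\R^3\setminus Z$ we have
$$
|\U|=|u|,\qquad|\nabla\U|^2=|\nabla u|^2+\frac{u^2}{r^2},\qquad\dv\U=0,\qquad-\Delta\U=\Big(-\Delta u+\frac{u}{r^2}\Big)\e,
$$
the last identity in the sense of distributions. Almost every line parallel to a coordinate axis misses $Z$. So the characterization of $H^1$ by absolute continuity on lines gives $\U\in H^1(\R^3;\R^3)$, with $\|\U\|_{H^1}\le C\|u\|$.

If $u$ is a weak solution, then, since $f(u)\e=g(\U)$,
\begin{equation}\label{eq:vector}
\int_{\R^3}\nabla\U:\nabla\Psi+\big(V_\eps\U-g(\U)\big)\cdot\Psi\,dx=0
\end{equation}
for $\Psi\in\cC_0^\infty(\R^3\setminus Z;\R^3)$. For arbitrary $\Psi\in\cC_0^\infty(\R^3;\R^3)$, the fields $(1-\zeta(r/\delta))\Psi$ stay bounded in $H^1$ as $\delta\to0^+$, because $\{r\le2\delta\}\cap\operatorname{supp}\Psi$ has measure $O(\delta^2)$. They converge to $\Psi$ boundedly a.e., hence weakly in $H^1$, so \eqref{eq:vector} holds for $\Psi$ too. Finally, $\dv\U=0$ gives $\int\nabla\U:\nabla\Psi\,dx=\int(\curl\U)\cdot(\curl\Psi)\,dx$, and \eqref{eq:weakcurl} follows.
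\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Ground states satisfy \eqref{eq:almost}, since $c_\eps\ge2a$. Apply Theorem \ref{thm:comp}, translate back by $(0,z_n)$, and use the embedding $Y\subset L^p(\R^N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The map $u\mapsto u\e$ preserves absolute values and commutes with translations in $x_3$. Hence Theorems \ref{thm:1} and \ref{thm:2} and Lemma \ref{lem:curl} give all the assertions, with $\U:=U\e$.
\end{proof}

\end{document}
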